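\documentclass[11pt,a4paper]{article}

\usepackage[a4paper,margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage{cite}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\K}{\mathcal{K}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eB}{\mathfrak{e}}
\newcommand{\HB}{\mathbb{H}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\qq}{\mathsf{q}}
\newcommand{\xx}{\mathbf{x}}
\newcommand{\one}{\mathbf{1}}
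\newcommand{\HS}{\mathrm{HS}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\re}{Re}

\begin{document}

\title{Binding Energy and Dispersion of Many One-Dimensional
Semirelativistic Bosons with Contact Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider $n$ bosons on the line with spinless-Salpeter kinetic energy and
renormalized attractive contact interactions.  We prove that the ground-state
energy is asymptotic to a constant times $-\ee^{c_*n}$, where $c_*/\pi$ is a
sharp fractional Gagliardo--Nirenberg constant, and we express the prefactor
through a Fredholm determinant.  The exponent is the one predicted by the
mean-field theory of Erman and Turgut, but the factor $1/n$ in that prediction
is absent.  The asymptotic formula holds in every frame moving with subluminal
velocity, and its proof needs neither uniqueness nor nondegeneracy of the
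mean-field soliton.  From it we derive the energy--momentum relation of the
cluster.  This is given by a Lambert function for momenta of order $\sqrt n$
times the binding energy, and by the mass of traveling half-wave solitons for
exponentially larger momenta.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Bosons with a zero-range attraction form self-bound clusters whose energy
depends strongly on how the interaction scales against the kinetic energy.  For
nonrelativistic particles on the line the binding energy grows as the cube of
the particle number \cite{McGuire1964}.  When the two terms scale alike, the
coupling must be renormalized, and the growth is expected to be exponential.
A one-dimensional model of this kind was recently constructed by Erman and
Turgut \cite{ErmanTurgut2026}.  Its formal Hamiltonian is
\begin{equation}
 \sum_{j=1}^n\omega(\hat p_j)-\lambda\sum_{i<j}\delta(x_i-x_j),
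 \qquad \omega(p)=\sqrt{p^2+m^2},\quad m\ge0 .
\end{equation}
After $\lambda$ is traded for the two-body energy $E_B<2m$, one obtains a
self-adjoint operator $H_n$.  The associated transmutation scale $\Lambda_B$ is
fixed by
\begin{equation}
 \int_{-\Lambda}^{\Lambda}\frac{\dd k}{2\pi}\,\frac1{2\omega(k)-E_B}
 =\frac1{2\pi}\ln\frac{2\Lambda}{\Lambda_B}+o(1),
 \qquad\Lambda\to\infty .
\end{equation}
For $E_n=\inf\spec H_n$, the mean-field approximation of
Ref.~\cite{ErmanTurgut2026} gives
\begin{equation}
 E_n^{\rm MF}\sim-\frac{\Lambda_B}{\ee\,c_*(n-2)}\,\ee^{c_*(n-2)},
 \label{eq:MF}
\end{equation}
with $c_*$ defined below.  This comes from a trial state, so it can only bound
$E_n$ from above.  In the other direction, the estimates of that paper give
$E_n\ge-\ee^{Cn^2}$.

The closest rigorous work concerns the other standard marginal problem,
nonrelativistic bosons with point interactions in the plane.  Exponential
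binding was predicted there by Rajeev \cite{Rajeev1999} and by Hammer and Son
\cite{HammerSon2004}, and Petrov \cite{Petrov2024} computed the prefactor by a
formal Bogoliubov expansion.  Li and Wang \cite{LiWang2026} proved a lower bound
$-\ee^{Cn\ln n}$.  Frank and Seiringer \cite{FrankSeiringer2026} then identified
the limit of $n^{-1}\ln|E_n|$, which determines the planar energy up to a factor
$\ee^{o(n)}$.  Here we determine the energy of the semirelativistic model up to
a factor $1+o(1)$.

The model has neither Galilean nor Lorentz invariance, so the motion of the
cluster poses a separate problem, with no planar counterpart.  Let $\widehat P$
be the total momentum, and define
\begin{equation}
 \mathcal E_n(v)=\inf\spec(H_n-v\widehat P),\qquad
 E_n(P)=\inf\{E:(E,P)\in\spec(H_n,\widehat P)\},
\end{equation}
where the last spectrum is the joint one.  For $|v|<1$ put $h(p)=|p|-vp$, and let
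$C_v$ be the optimal constant in
\begin{equation}
 \|u\|_4^4\le C_v\|u\|_2^2\,\langle u,hu\rangle .
 \label{eq:GN}
\end{equation}
We write $c(v)=\pi C_v$ and $c_*=c(0)$.  Let $\M_v$ be the set of optimizers of
Eq.~\eqref{eq:GN} that solve $(h+1)Q=|Q|^2Q$.  To each $Q\in\M_v$ belongs a
renormalized Bogoliubov energy $\eB(Q)$, given explicitly in Eq.~\eqref{eq:eB}.

\begin{theorem}\label{thm:energy}
Let $m\ge0$, $E_B<2m$ and $|v|<1$.  The minimum
$\eB_v=\min_{Q\in\M_v}\eB(Q)$ exists, and as $n\to\infty$
\begin{equation}
 \mathcal E_n(v)=-\frac{\Lambda_B}{\ee\,c(v)}
 \exp\bigl\{c(v)\,(n-1-\eB_v)+o(1)\bigr\}.
 \label{eq:main}
\end{equation}
Moreover, $\ln(|\mathcal E_n(v)|/\Lambda_B)=c(v)n+O(1)$ uniformly for $v$ in
compact subsets of $(-1,1)$.
\end{theorem}

At $v=0$ this gives $E_{n+1}/E_n\to\ee^{c_*}$.  It confirms the exponent in
Eq.~\eqref{eq:MF} and shows that the true binding energy exceeds that estimate
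by a factor of order $n$.

To state the second result, let $Q_0$ be the positive even element of $\M_0$, and set
\begin{equation}
 \sigma=c_*\,\frac{\langle Q_0',L_-^{-1}Q_0'\rangle}{\|Q_0\|_2^2}>0,
 \qquad L_-=|\hat p|+1-Q_0^2 .
 \label{eq:sigma}
\end{equation}

\begin{theorem}\label{thm:dispersion}
Let $m\ge0$ and $E_B<2m$.

\emph{(a)} For every $\theta\ne0$,
\begin{equation}
 \lim_{n\to\infty}\frac{E_n\bigl(\theta\sqrt n\,|E_n|\bigr)}{|E_n|}
 =(y-1)\,\ee^{y/2},\qquad y=W\!\left(\frac{\theta^2}{2\sigma}\right),
 \label{eq:lambert}
\end{equation}
where $W$ is the Lambert function, $W(x)\ee^{W(x)}=x$.

\emph{(b)} Uniformly for $v$ in compact subsets of $(0,1)$,
\begin{equation}
 E_n(P)=\bigl[v+O(1/n)\bigr]P\qquad\text{at}\quad P=n\Lambda_B\ee^{c(v)n}.
 \label{eq:velocity}
\end{equation}
\end{theorem}

The curve \eqref{eq:lambert} begins as $-1+\theta^2/4\sigma$, which corresponds
to an effective mass $2\sigma n|E_n|$.  Since $c$ maps $(0,1)$ onto
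$(c_*,\infty)$, part (b) covers every exponential growth rate of $P$ above that
of the binding energy.

The proof reduces the problem to a mean-field Hamiltonian with a momentum cutoff
and then applies Bogoliubov theory in the formulation of Lewin, Nam, Serfaty and
Solovej \cite{LNSS2015}.  The mean-field minimizers are degenerate under
translations and dilations.  Brooks and Seiringer \cite{BrooksSeiringer2022}
treated translation-invariant gases, assuming uniqueness and nondegeneracy up to
symmetries.  We avoid such assumptions by measuring and discarding a small
fraction of the particles.  Splitting the particles into two groups goes back to
L\'evy-Leblond \cite{LevyLeblond1969}, and conditioning on measurements is used
in the de Finetti theorems of Ref.~\cite{BrandaoHarrow2017}.  The observation
that we add is that conditioning preserves the mean energy per particle exactly.
It therefore costs only $o(1)$ in the total energy, while it produces a
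condensate with very small depletion.  After that, only the positivity of the
mean-field functional is needed, much as in Melin's inequality \cite{Melin1971}.

Section~\ref{sec:fock} fixes the notation and removes the mass.
Section~\ref{sec:meanfield} treats the mean-field functional and its
fluctuations.  Sections~\ref{sec:upper} and \ref{sec:lower} contain the upper and
lower bounds that prove Theorem~\ref{thm:energy}, and
Sec.~\ref{sec:dispersion} proves Theorem~\ref{thm:dispersion}.
Appendix~\ref{app:U} bounds the normal-ordered terms of the principal operator,
and Appendix~\ref{app:bog} computes the limit of the Bogoliubov energy.

\section{Second-quantized formulation and notation}
\label{sec:fock}

We abbreviate $[\dd p]=\dd p/2\pi$ and use
$[a(p),a^\dagger(q)]=2\pi\delta(p-q)$ and
$\phi(x)=\int[\dd p]\,\ee^{\ii px}a(p)$.  A tilde denotes the Fourier transform
of a function of $x$, $\dG$ denotes second quantization, and
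$\mathcal H_n=L^2_{\rm sym}(\R^n)$.  The projection $\Pi_M=\one(|p|\le M)$ has
range $\hh_M$, and $\N_R=\dG(1-\Pi_R)$ counts the particles with $|p|>R$.
Constants $C$ are independent of $n$ and locally uniform in $v$.

\subsection{Principal operator}

A vector of the contact space $\mathcal H_{n-2}\otimes L^2(\R)$ is a function
$\xi(P)\in\mathcal H_{n-2}$ of the momentum $P$ of the contact pair.  The
contact map is
\begin{equation}
 (b\psi)(P)=\frac1{\sqrt2}\int[\dd p]\,a(p)a(P-p)\psi ,
\end{equation}
so that formally $b^\dagger b=\sum_{i<j}\delta(x_i-x_j)$.  In $b_\Lambda$ both
momenta are restricted to $[-\Lambda,\Lambda]$.  We put
\begin{equation}
 \lambda_\Lambda^{-1}=\frac1{2\pi}\ln\frac{2\Lambda}{\kappa},\qquad\kappa=\Lambda_B .
\end{equation}

Let $H_0=\dG(h)$, where for the moment $h=\omega$.  The map
$G_s=(H_0+s)^{-1}b^\dagger$ is bounded for $s>0$.  By Secs.~5 and 8 of
Ref.~\cite{ErmanTurgut2026}, $H_n$ is the self-adjoint operator that satisfies
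\begin{equation}
 (H_n+s)^{-1}=(H_0+s)^{-1}+G_s\Phi(-s)^{-1}G_s^\dagger
 \label{eq:resolvent}
\end{equation}
for large $s$.  The principal operator is $\Phi(-s)=K_s-U_s^{(1)}-U_s^{(2)}$, with
\begin{align}
 K_s&=\lim_{\Lambda\to\infty}\Bigl[\lambda_\Lambda^{-1}
 -\int_{-\Lambda}^{\Lambda}\frac{[\dd k]}{s+H_0+h(P/2+k)+h(P/2-k)}\Bigr],\\
 \langle\xi,U_s^{(1)}\xi\rangle&=2\int[\dd p][\dd q][\dd q']\,
 \Bigl\langle a(q')\xi(p+q),
 \frac{a(q)\xi(p+q')}{s+H_0+h(p)+h(q)+h(q')}\Bigr\rangle,
 \label{eq:U1}\\
 \langle\xi,U_s^{(2)}\xi\rangle&=\frac12\int\prod_{i=1}^4[\dd p_i]\,
 \Bigl\langle a(p_3)a(p_4)\xi(p_1+p_2),
 \frac{a(p_1)a(p_2)\xi(p_3+p_4)}{s+H_0+\sum_ih(p_i)}\Bigr\rangle .
 \label{eq:U2}
\end{align}
The denominators act on the vectors written above them.  The last two forms are
bounded and have nonnegative kernels in momentum space.  We do not use any
positivity of them as operators.

Vectors with compact momentum support form a core for the form of $\Phi$.  For
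such vectors, normal ordering gives
\begin{align}
 \langle\xi,\Phi(-s)\xi\rangle&=\lim_{\Lambda\to\infty}\min_\psi S_\Lambda(\psi,\xi),
 \label{eq:PhiS}\\
 S_\Lambda(\psi,\xi)&=\langle\psi,(H_0+s)\psi\rangle
 -2\re\langle\xi,b_\Lambda\psi\rangle+\lambda_\Lambda^{-1}\|\xi\|^2 .
\end{align}
The minimum is attained at $\psi=(H_0+s)^{-1}b_\Lambda^\dagger\xi$.  In
particular, $\Phi(-s)$ is concave in $s$, and
$\Phi(-s)-\Phi(-s')=(s-s')G_s^\dagger G_{s'}$.

\subsection{Removal of the mass and the moving frame}

Equation~\eqref{eq:resolvent} says that the domain of $H_n$ consists of the
vectors $\psi=\varphi+G_s\xi$ with $\varphi$ in the domain of $H_0$ and
$b\varphi=\Phi(-s)\xi$, and that $(H_n+s)\psi=(H_0+s)\varphi$.  Add to $H_0$ a
bounded real function $V$ of the momenta, and mark the new objects by primes.
The resolvent identity gives
\[
 G_s'=G_s-(H_0'+s)^{-1}VG_s,\qquad \Phi'=\Phi+G_s'^\dagger VG_s .
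\]
Thus $\psi=\varphi'+G_s'\xi$ with $\varphi'=\varphi+(H_0'+s)^{-1}VG_s\xi$, and
$b\varphi'=\Phi'\xi$ and $(H_0'+s)\varphi'=(H_n+V+s)\psi$.  In other words,
adding $V$ to $H_0$ adds $V$ to $H_n$.

We use this three times.  Constant $V$ shows that Eq.~\eqref{eq:resolvent} holds
at every $s>0$ for which $\Phi(-s)$ is invertible.  The choice
$V=\dG(\omega-|p|)$ shows that $H_n$ differs from the massless Hamiltonian with
the same $\Lambda_B$ by an operator between $0$ and $nm$.  This difference is
negligible in both theorems, so from now on $m=0$.  Finally, on each subspace
where $\widehat P$ is bounded we take $V=-v\widehat P$.  Hence $H_n-v\widehat P$
is described by the formulas above with
\[
 h(p)=|p|-vp\ge(1-|v|)|p| ,
\]
which is the meaning of $h$ in the rest of the paper.  An elementary integration gives
\begin{equation}
 K_s=\frac1{2\pi}\Bigl[\ln\frac\Delta\kappa-\frac{|P|}\Delta\Bigr]
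 \ge\frac1{2\pi}\ln\frac s\kappa-C,\qquad\Delta=s+H_0+h(P).
 \label{eq:K}
\end{equation}

\subsection{Ground-state energy from the principal operator}

By dilation, $\Phi(-s)$ is unitarily equivalent to $\Phi(-1)+(2\pi)^{-1}\ln s$.
Therefore
\begin{equation}
 \inf\spec\Phi(-s)=\ell_n+\frac{\ln s}{2\pi},\qquad\ell_n=\inf\spec\Phi(-1).
 \label{eq:scaling}
\end{equation}
As in the planar problem \cite{LiWang2026,FrankSeiringer2026}, it follows that
\begin{equation}
 \mathcal E_n(v)=-\ee^{-2\pi\ell_n}.
 \label{eq:Eell}
\end{equation}
Indeed, put $s_0=\ee^{-2\pi\ell_n}$.  For $s>s_0$ we have $\Phi(-s)>0$, so $-s$
is in the resolvent set, and the norm of the resolvent is at least
$\|G_s\xi\|^2/\langle\xi,\Phi(-s)\xi\rangle$ for every $\xi$.  Now
$\Phi(-s)-\Phi(-s_0)\le(s-s_0)(s/s_0)G_s^\dagger G_s$.  Choosing normalized $\xi$
with $\langle\xi,\Phi(-s_0)\xi\rangle\to0$ shows that this norm is at least
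$s_0/[s(s-s_0)]$.  Hence $-s_0$ belongs to the spectrum.

\section{Mean-field functional and its fluctuations}
\label{sec:meanfield}

\subsection{Traveling solitons}

Put $\K[u]=\langle u,hu\rangle$ and $g_v=2/C_v=2\pi/c(v)$.  We use the following
results of Krieger, Lenzmann and Rapha\"el \cite[Sec.~2]{KLR2013}.  Optimizing
sequences for Eq.~\eqref{eq:GN} are precompact in $H^{1/2}$ up to translations
and scalings.  Every normalized optimizer has the form
\begin{equation}
 u_a(x)=(a/g_v)^{1/2}Q(ax),\qquad Q\in\M_v,\quad a>0,
 \label{eq:ua}
\end{equation}
and $\K[u_a]=\frac12g_v\|u_a\|_4^4=a$.  The function $c(v)$ increases strictly
with $|v|$ and diverges as $|v|\to1$.  It is also convex, because $1/c(v)$ is a
positive infimum of affine functions.  By Frank and Lenzmann
\cite{FrankLenzmann2013}, $\M_0$ consists of the translates and phase multiples
of $Q_0$.

For a one-particle density matrix $\gamma$ of trace one, with density $\rho$, let
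\begin{equation}
 \D[\gamma]=\Tr h\gamma-\frac{g_v}2\int\rho^2 ,
\end{equation}
and write $\D[u]$ when $\gamma=|u\rangle\langle u|$.  Equation~\eqref{eq:GN}
says that $\D[u]\ge0$.

\begin{lemma}\label{lem:MF}
Let $\gamma=\sum_i\alpha_i|u_i\rangle\langle u_i|$ be the spectral decomposition.  Then
\begin{equation}
 \D[\gamma]\ge\sum_i\alpha_i\D[u_i]\ge0,\qquad
 \D[\gamma]\ge\frac12\sum_i\alpha_i(1-\alpha_i)\K[u_i].
 \label{eq:purity}
\end{equation}
If $\Tr h\gamma\le C$, then for every $j$ and all $R\ge1$,
\begin{equation}
 \Tr\bigl[|p|(1-\Pi_R)\gamma\bigr]\le C_j\bigl(\D[\gamma]+R^{-j}\bigr).
 \label{eq:tail}
\end{equation}
\end{lemma}

\begin{proof}
The first inequality follows from the convexity of $\int\rho^2$.  For the second,
apply Eq.~\eqref{eq:GN} to $\sum_i\alpha_i^{1/2}\ee^{\ii\vartheta_i}u_i$ and
average over independent phases $\vartheta_i$.  This gives
\[
 g_v\int\rho^2-\frac{g_v}2\sum_i\alpha_i^2\|u_i\|_4^4\le\sum_i\alpha_i\K[u_i].
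\]
It remains to use $\frac12g_v\|u_i\|_4^4\le\K[u_i]$.

By Eq.~\eqref{eq:purity}, the terms with $\alpha_i\le1/2$ contribute at most
$C\D[\gamma]$ to Eq.~\eqref{eq:tail}.  It therefore suffices to treat a pure
state $u$.  The polynomial $\|u\|_2^2\K[u]-\frac12g_v\|u\|_4^4$ is nonnegative and
has bounded second derivative on bounded subsets of $H^{1/2}$.  Its squared
gradient is thus bounded by a constant times its value:
\[
 \bigl\|(h+\K[u])u-g_v|u|^2u\bigr\|_{H^{-1/2}}^2\le C\D[u].
\]
Let $\Theta(R)=\||p|^{1/2}(1-\Pi_R)u\|_2$.  The function $|\Pi_Ru|^2\Pi_Ru$ lies
in $\hh_{3R}$, and by the embedding $H^{1/2}\subset L^6$ it differs from
$|u|^2u$ by at most $C\Theta(R)$ in $L^2$.  Projecting onto $|p|>3R$ gives
\[
 \Theta(3R)\le CR^{-1/2}\Theta(R)+C\D[u]^{1/2}.
\]
Iterating $j$ times proves Eq.~\eqref{eq:tail}.
\end{proof}

Equation~\eqref{eq:tail} bounds $\M_v$ in every Sobolev space, locally uniformly
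in $v$.  Hence, if $v_n\to v$, any sequence $Q_n\in\M_{v_n}$ has a subsequence
that converges in $H^1$, after translations, to an element of $\M_v$.

\subsection{Conditioning on positions}

Let $\psi$ be a normalized state of $N$ bosons in $\hh_M$, and let $1\le k<N$.
Draw $\xx=(x_1,\dots,x_k)$ with probability density $\|\psi(\xx,\cdot)\|^2$, and
let $\psi_\xx$ be the normalized state $\psi(\xx,\cdot)$ of the other particles.
Its one-particle density matrix and density, both normalized to one, are
$\gamma_\xx$ and $\rho_\xx$.  We write $\Ex$ for the average over $\xx$ and
$\delta_{12}=\delta(x_1-x_2)$.  On $\hh_M\otimes\hh_M$ one has
$0\le\delta_{12}\le M/\pi$.

\begin{lemma}\label{lem:LL}
$\displaystyle\langle\delta_{12}\rangle_\psi\le\Ex\int\rho_\xx^2+\frac{2M}{\pi k}$.
\end{lemma}

\begin{proof}
Let $f$ be the convolution kernel of $\Pi_{2M}$, so that $f*f=f$ and
$f(0)=2M/\pi$.  Momentum transfers within $\hh_M$ are at most $2M$, hence
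$\langle f(x_1-x_2)\rangle=\langle\delta_{12}\rangle$.  The function
$f_\xx=k^{-1}\sum_{i\le k}f(\cdot-x_i)$ satisfies
\[
 \Ex\int f_\xx\rho_\xx=\langle\delta_{12}\rangle,\qquad
 \Ex\int f_\xx^2=\frac{k-1}k\langle\delta_{12}\rangle+\frac{f(0)}k .
\]
Now expand $\Ex\int(f_\xx-\rho_\xx)^2\ge0$.
\end{proof}

\subsection{Bogoliubov Hamiltonian}

Given a bounded coupling $g>0$ and $0\le\mu\le M^{1/4}$, put
$h_\mu=h-\mu(1-\Pi_{M/3})$.  For a normalized state $\psi$ of $N$ bosons in
$\hh_M$, and for a normalized $u\in\hh_M$, define
\begin{equation}
 \varepsilon(\psi)=\langle(h_\mu)_1\rangle_\psi-\frac g2\langle\delta_{12}\rangle_\psi,
 \qquad
 \F[u]=\langle u,h_\mu u\rangle-\frac g2\|u\|_4^4 .
 \label{eq:eps}
\end{equation}
Let $\pp=|u\rangle\langle u|$ and $\qq=\Pi_M-\pp$, and let a bar denote complex
conjugation of kernels in position space.  With
$\nu=\langle u,h_\mu u\rangle-g\|u\|_4^4$, set
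\begin{align}
 A&=\qq\,(h_\mu-2g|u|^2-\nu)\,\qq,\qquad B=-\qq\,gu^2\,\bar\qq,\\
 \HB&=\dG(A)+\frac12\iint\dd x\,\dd y\,
 \bigl[B(x,y)\phi^\dagger(x)\phi^\dagger(y)+\text{h.c.}\bigr].
\end{align}
The operator $\HB$ acts on the Fock space over $\qq L^2$, whose number operator
is $\N$.  Its classical counterpart is the Hessian
$\mathcal L[f]=\langle f,Af\rangle+\re\langle f,B\bar f\rangle$.  Note that
$\|B\|_\HS\le CM^{1/2}\|u\|_4^2$.  Following Ref.~\cite{LNSS2015}, we identify
$\psi$ with the vector $\Psi=(\Psi_j)$ of this Fock space defined by
\begin{equation}
 \psi=\sum_{j=0}^N\frac{a^\dagger(u)^{N-j}}{\sqrt{(N-j)!}}\,\Psi_j .
 \label{eq:excitation}
\end{equation}

\begin{lemma}\label{lem:expansion}
If $u$ is an eigenvector of the one-particle density matrix of $\psi$, then
\begin{equation}
 N\varepsilon(\psi)=N\F[u]+\langle\Psi,\HB\Psi\rangle+r_2+r_3-r_4,
\end{equation}
where
\begin{gather*}
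 |r_2|\le C\bigl(\|u\|_\infty^2+M^{1/2}\|u\|_4^2\bigr)\frac{\langle(\N+1)^2\rangle}N,\\
 |r_3|\le\frac{CM}{\sqrt N}\langle\N\rangle^{1/2}\langle\N^2\rangle^{1/2},\qquad
 0\le r_4\le\frac{CM\langle\N^2\rangle}N .
\end{gather*}
If $\Psi_j=0$ for odd $j$, then the hypothesis holds and $r_3=0$.
\end{lemma}

\begin{proof}
Insert $\pp+\qq$ for each particle on both sides of the operators in
Eq.~\eqref{eq:eps}.  By hypothesis $\langle(\pp O\qq)_1\rangle=0$ for every
one-particle operator $O$.  Also $\langle\qq_1\rangle=\langle\N\rangle/N$ and
$\langle\qq_1\qq_2\rangle\le2\langle\N^2\rangle/N^2$.  Sort the terms of
$\langle\delta_{12}\rangle$ by the number of factors $\qq$.

The term without $\qq$ is
$\|u\|_4^4(1-2\langle\qq_1\rangle+\langle\qq_1\qq_2\rangle)$.  The terms with one
$\qq$ on each side sum to $4\langle(\qq|u|^2\qq)_1(1-\qq_2)\rangle$.  Together
with the kinetic energy, these give $N\F[u]+\langle\dG(A)\rangle$ and a
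contribution to $r_2$.

The terms with two factors $\qq$ on the same side give the pairing part of
$\HB$, multiplied by $\sqrt{(N-\N)(N-\N-1)}/(N-1)$.  This factor is
$1+O((\N+1)/N)$, so the error is again part of $r_2$.

The terms with a single $\qq$ sum to
$-4\re\langle(\pp|u|^2\qq)_1\qq_2\rangle$.  They and the terms with three factors
$\qq$ change $\N$ by one, and they form $r_3$.  The term with four factors $\qq$
gives $r_4$.  The last two bounds follow from the Cauchy--Schwarz inequality and
$0\le\delta_{12}\le M/\pi$.
\end{proof}

\subsection{Renormalized Bogoliubov energy}

For $Q\in\M_v$ let $\qq$ be the projection onto $Q^\perp$, and put
\[
 A_Q=\qq(h+1-2|Q|^2)\qq,\qquad
 X(z)=-(A_Q+\ii z)^{-1}\qq Q^2\bar\qq,\qquad
 X_0(z)=-(h+1+\ii z)^{-1}Q^2 .
\]
The resolvent of $A_Q$ is taken on $Q^\perp$.  Both $X$ and $X_0$ are
Hilbert--Schmidt, and we define
\begin{equation}
\begin{split}
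 \eB(Q)={}&\frac1{4\pi}\int_\R\dd z\,
 \Bigl[\ln\bigl|\det\bigl(1-X(z)\overline{X(z)}\bigr)\bigr|
 +\Tr X_0(z)\overline{X_0(z)}\Bigr]\\
 &+\frac1{4\pi}\int[\dd P]\,\bigl|\widetilde{Q^2}(P)\bigr|^2
 \Bigl[\ln\bigl(2+h(P)\bigr)-\frac{|P|}{2+h(P)}\Bigr].
\end{split}
\label{eq:eB}
\end{equation}
This number is invariant under translations and phase rotations of $Q$.  The
following lemma is proved in Appendix~\ref{app:bog}.

\begin{lemma}\label{lem:bog}
The integrals \eqref{eq:eB} converge, and $\eB$ is continuous on $\M_v$ in the
$H^1$ norm.  Consider a sequence of the data defining $\HB$, with velocities
tending to $v$, $M\to\infty$, $g\to g_v$, and $u$ converging in $H^1$ to a
function \eqref{eq:ua}.  Let $\eta\to0^+$ be such that
$\mathcal L[f]\ge-\frac12\eta\|f\|^2$.  Then
\begin{equation}
 \inf\spec(\HB+\eta\N)+\frac{g^2\|u\|_4^4}{4\pi}\ln\frac{2M}a
 \longrightarrow a\,\eB(Q).
\end{equation}
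\end{lemma}

Since $\M_v$ is compact up to translations, the minimum $\eB_v$ exists.

\subsection{Choice of units}

In the next two sections we fix $t\in\R$ and a sequence $v_n\to v$.  The
quantities $h$, $g_v$ and $c$ are evaluated at $v_n$, except in limiting
expressions.  The ratio $\mathcal E_n/\kappa$ does not depend on $\kappa$, so we
are free to choose
\begin{equation}
 \kappa=\ee^{-cn-t},\qquad\text{which gives}\qquad
 \ln\frac{|\mathcal E_n(v_n)|}\kappa=cn+t-2\pi\ell_n .
 \label{eq:units}
\end{equation}
The cutoff $M$ will be a power of $n$, and $g=(n-1)\lambda_M$.  Then
\[
 n\Bigl(1-\frac g{g_v}\Bigr)=1+\frac{t+\ln2M}c+O\Bigl(\frac{\ln^2n}n\Bigr),
\]
and in particular $g<g_v$ for large $n$.  Write
$\D_\mu[\gamma]=\D[\gamma]-\mu\Tr(1-\Pi_{M/3})\gamma$.  If $\|u\|_4\le C$ and
$N=n+o(n/\ln n)$, the relation $g_v=2\pi/c$ yields
\begin{equation}
 N\F[u]-\frac{g^2\|u\|_4^4}{4\pi}\ln\frac{2M}a
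 =N\D_\mu[u]+\frac{g_v}2\|u\|_4^4\Bigl(1+\frac{t+\ln a}c\Bigr)+o(1).
 \label{eq:cancel}
\end{equation}
Thus the logarithm of the running coupling cancels that of
Lemma~\ref{lem:bog}.  What remains of the energy of a soliton of scale $a$ is
\begin{equation}
 F_Q(a)=\frac ac\bigl[\ln a+t+c\,(1+\eB(Q))\bigr],
\end{equation}
and
\begin{equation}
 \min_{a>0}F_Q(a)=-\ee^{t_Q-t},\qquad t_Q=-1-\ln c-c\,(1+\eB(Q)).
 \label{eq:tQ}
\end{equation}
We put $t_*=\max_{Q\in\M_v}t_Q$.

\section{Upper bound}
\label{sec:upper}

\begin{proposition}\label{prop:upper}
Suppose that $Q_n\in\M_{v_n}$ converges to $Q\in\M_v$ in $H^1$ and that $t<t_Q$.
Then $\ell_n<0$ for large $n$.
\end{proposition}

\subsection{Trial state}

Choose $a$ with $F_Q(a)<-1$, and take $M=n^{3/2}$, $\mu=0$ and $\eta=n^{-1/100}$.
Let $u_a$ be given by Eq.~\eqref{eq:ua} with $Q_n$, and let $u$ be $\Pi_Mu_a$,
normalized.  By Eq.~\eqref{eq:tail}, $u-u_a$ decays in $H^1$ faster than any
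power of $n$.  Hence $n\D[u]\to0$ and $\|u\|_\infty\le C$.  Every $f\in\qq L^2$ is
orthogonal to $u_a$, which minimizes $\D$, so the Hessian of $\D$ at $u_a$ is
nonnegative on $f$.  Since $g-g_v=O(\ln n/n)$, it follows that
$\mathcal L[f]\ge-C(\ln n/n)\|f\|^2$.

The operator $\HB+\eta\N$ therefore has an even quasi-free ground state $\Psi$
\cite{LNSS2015,NNS2016}.  Lemma~\ref{lem:bog} applies with both $\eta$ and
$\eta/2$, so
\[
 \tfrac12\eta\langle\N\rangle
 \le\inf\spec(\HB+\eta\N)-\inf\spec(\HB+\tfrac12\eta\N)\longrightarrow0 .
\]
By Wick's theorem, $\langle(\N+1)^j\rangle\le C_jn^{j/100}$ for every $j$.  We may
thus truncate $\Psi$ to $\N\le n$ and normalize it, with errors smaller than any
power of $n$.  Let $\psi$ be the corresponding $n$-boson state
\eqref{eq:excitation}.  In Lemma~\ref{lem:expansion} we have
$r_2=O(n^{3/4+1/50-1})$, $r_3=0$ and $r_4\ge0$.  Lemma~\ref{lem:bog} and
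Eq.~\eqref{eq:cancel} then give
\begin{equation}
 \langle\psi,(H_0-\lambda_Mb_M^\dagger b_M)\psi\rangle
 =n\varepsilon(\psi)\le F_Q(a)+o(1).
 \label{eq:trial}
\end{equation}

\subsection{Removal of the cutoff}

Put $\xi=\lambda_Mb_M\psi$.  In $b_\Lambda^\dagger\xi$ keep the component in
which both created momenta lie in $[-M,M]$ and the component in which both lie
outside.  These are orthogonal to each other and to the rest, also after the
free resolvent has acted.  The second component produces only a bubble, because
$\xi$ contains no boson with $|p|>M$.  This bubble is at least
\[
 \int_{M+|P|/2<|k|<\Lambda-|P|/2}\frac{[\dd k]}{1+H_0+2|k|+|P|}
 =\frac1{2\pi}\ln\frac{1+H_0+2\Lambda}{1+H_0+2M+2|P|}.
\]
Equation~\eqref{eq:PhiS} with $s=1$ therefore yields
\begin{equation}
 \langle\xi,\Phi(-1)\xi\rangle\le S_M(\psi,\xi)+\frac{\langle\xi,Z\xi\rangle}{2\pi},
 \qquad Z=\ln\Bigl(1+\frac{1+H_0+2|P|}{2M}\Bigr),
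 \label{eq:PhiUpper}
\end{equation}
where $S_M(\psi,\xi)=1+n\varepsilon(\psi)$.

To bound the last term write $\xi=\xi_0+\xi_1$, with
$\xi_0=2^{-1/2}\lambda_M\,a(u)^2\psi\otimes u^2$.  The remainder contains at least
one field $\phi(x)$ restricted to $\qq L^2$.  Since $\lambda_M\le C/n$,
\[
 \|\xi_1\|^2\le Cn^{-2}\bigl(n\langle\N\rangle+M\langle\N^2\rangle\bigr)
 =O(n^{-1/2+1/50}).
\]
On its support $Z\le C\ln n$, so $\langle\xi_1,Z\xi_1\rangle\to0$.  For $\xi_0$ we
use $h\le2\pp h\pp+2\qq h\qq$ and
\[
 \langle\dG(\qq h\qq)\rangle\le\langle\HB\rangle+CM^{1/2}\langle\N+1\rangle\le Cn .
\]
These give $\langle\xi_0,Z\xi_0\rangle\le Cn/M\to0$.  By Eq.~\eqref{eq:trial}, the
right-hand side of Eq.~\eqref{eq:PhiUpper} is negative for large $n$.  This
proves Proposition~\ref{prop:upper}.\hfill$\square$

\section{Lower bound}
\label{sec:lower}

\begin{proposition}\label{prop:lower}
If $t>t_*$, then $\liminf_n\ell_n\ge0$.
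\end{proposition}

We may assume that $\ell_n\le0$.  Throughout this section
\[
 M=n^{1/100},\qquad\mu=M^{1/4},\qquad\T=\dG\bigl(\min\{|p|,M\}\bigr).
\]
On the contact space, $\T$ acts on the $n-2$ ordinary bosons.  We need the
following bounds, which are proved in Appendix~\ref{app:U}.

\begin{lemma}\label{lem:U}
For all $D,s>0$,
\begin{equation}
 \|b\,\one(H_0\le D)\|^2\le CnD,\qquad
 \|U_s^{(1)}\|\le C\sqrt n,\qquad\|U_s^{(2)}\|\le Cn .
 \label{eq:Ubounds}
\end{equation}
If $0<\epsilon<1$ and $\xi$ lies in the subspace $\T\le2\epsilon^3n$, then
$|\langle\xi,U^{(2)}_{\epsilon n}\xi\rangle|\le C\epsilon n\|\xi\|^2$, with $C$
independent of $\epsilon$.
\end{lemma}

\subsection{Localization of the scale}

We first show that states whose typical momenta are very large or very small
lie strictly above $\ell_n$.

Suppose that $\T\ge C_0n$ on a normalized $\xi$.  Then $H_0\ge D=(1-|v_n|)C_0n$ on
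$G_1\xi$.  Decomposing dyadically in $H_0$ and using the first bound in
Eq.~\eqref{eq:Ubounds}, we find $\|G_1\xi\|^2\le Cn/D$.  Since
$\Phi(-2)-\Phi(-1)\le G_1^\dagger G_1$, Eq.~\eqref{eq:scaling} gives
\[
 \langle\xi,\Phi(-1)\xi\rangle\ge\ell_n+\frac{\ln2}{2\pi}-\frac C{C_0}
 \ge\ell_n+\frac1{10}
\]
for a large constant $C_0$.

Suppose instead that $\T\le2c_0n$, with $c_0=\epsilon^3$, and put $s=\epsilon n$.
For small fixed $\epsilon$ and large $n$, Eq.~\eqref{eq:K}, our choice of
$\kappa$ and Lemma~\ref{lem:U} give
$\langle\xi,\Phi(-s)\xi\rangle\ge cn/4\pi$.  By concavity,
$\Phi(-1)\ge(1-\theta)\Phi(-\frac12)+\theta\Phi(-s)$ with $\theta=1/(2s-1)$.
Using Eq.~\eqref{eq:scaling} and $\ell_n\le0$, we obtain
\[
 \langle\xi,\Phi(-1)\xi\rangle\ge\ell_n-\frac{\ln2}{2\pi}+\frac c{8\pi\epsilon}
 \ge\ell_n+\frac1{10}
\]
when $\epsilon$ is small.

Now choose fixed Lipschitz functions $f_1,f_2,f_3$ of $\T/n$ with
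$\sum_if_i^2=1$, supported in $[0,2c_0]$, $[c_0,2C_0]$ and $[C_0,\infty)$,
respectively.  They commute with $K_1$.  The kernels \eqref{eq:U1} and
\eqref{eq:U2} are nonnegative and change $\T$ by at most $2M$.  The IMS formula
and Lemma~\ref{lem:U} therefore give
\[
 \Phi(-1)\ge\sum_if_i\Phi(-1)f_i-Cn(M/n)^2 .
\]
The error tends to zero, and the first and third pieces lie at least $1/10$
above $\ell_n$.  It thus suffices to prove that
$\langle\xi,\Phi(-1)\xi\rangle\ge0$, for large $n$, whenever $\xi$ has compact
momentum support and lies in the subspace $c_0n\le\T\le2C_0n$.

Fix such a $\xi$, take $\Lambda$ large, and let
$\psi=(H_0+1)^{-1}b_\Lambda^\dagger\xi$.  All momenta in $\psi$ are at most
$\Lambda$, and
\begin{equation}
 c_0n\le\T\le3C_0n\qquad\text{on }\psi .
 \label{eq:window}
\end{equation}
We shall show that $S_\Lambda(\psi,\xi)\ge0$ at $s=1$, for $n$ larger than a
number independent of $\xi$ and $\Lambda$.

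\subsection{Elimination of high momenta}

Write $b_\Lambda=b_M+b'+b''$.  In $b'$ one momentum has modulus at most $M/3$ and
the other has modulus above $M$.  In $b''$ the two momenta lie in
\[
 \Sigma=\bigl\{(p,q):M<\max(|p|,|q|)\le\Lambda,\ \min(|p|,|q|)>M/3\bigr\}.
\]

\paragraph{Completing the square.}
Put $h'=(h-M^{1/2})(1-\Pi_M)$ and
$\vartheta(p,q)=\one_\Sigma(p,q)\,h'(p)/[h'(p)+h'(q)]$.  Since
$\vartheta(p,q)+\vartheta(q,p)=\one_\Sigma(p,q)$,
\[
 \langle\xi,b''\psi\rangle=\sqrt2\int[\dd p]\,\langle\zeta_p,a(p)\psi\rangle,
 \qquad\zeta_p=\int[\dd q]\,\vartheta(p,q)\,a^\dagger(q)\xi(p+q).
\]
Hence
\begin{equation}
 2\re\langle\xi,b''\psi\rangle\le\langle\psi,\dG(h')\psi\rangle
 +2\int_{|p|>M}[\dd p]\,\frac{\|\zeta_p\|^2}{h'(p)} .
 \label{eq:square}
\end{equation}
Normal order the last term.  The uncontracted part has the form of
Eq.~\eqref{eq:U1}, with $|q|,|q'|>M/3$ and with kernel
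\[
 \frac{2\vartheta(p,q)\vartheta(p,q')}{h'(p)}
 \le\frac2{h'(p)+h'(q)+h'(q')}\le\frac C{|q|+|q'|}.
\]
By the Cauchy--Schwarz inequality in $p$ and Hilbert's inequality in $q,q'$, it
is at most $C\langle\xi,\N_{M/3}\xi\rangle$.

After symmetrization in $p$ and $q$, the contracted part is multiplication by
\[
 I(P)=\int[\dd p]\,\frac{\one_\Sigma(p,P-p)}{h'(p)+h'(P-p)} .
\]
Take $P\ge0$; the other sign is the same with $v$ reversed.  Then $I(P)$ is twice
the integral over $\max(M,P/2)<p\le\Lambda$.  For $p>M+P$ the denominator is at
least $2(p-P-M^{1/2})$, and elsewhere it is at least $p/C$.  Consequently,
\[
 I(P)\le\frac1{2\pi}\ln\frac\Lambda M+CM^{-1/2}+C\min\{1,|P|/M\}.
\]
With $\zeta=(b_M+b')\psi$ and
$Y=C\bigl(M^{-1/2}+\one(|P|>M^{1/2})+\N_{M/3}\bigr)$, we have shown that
\[
 S_\Lambda(\psi,\xi)\ge\langle\psi,(\dG(h\Pi_M)+M^{1/2}\N_M+1)\psi\rangle
 -2\re\langle\xi,\zeta\rangle+\langle\xi,(\lambda_M^{-1}-Y)\xi\rangle .
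\]
Both $\xi$ and $\zeta$ lie in the subspace $\T\le3C_0n$, on which
$\lambda_MY\le C/M$.  Minimizing over $\xi$ in this subspace, we find that the
last two terms are at least
\begin{equation}
 -\lambda_M\|\zeta\|^2-2\lambda_M^2\langle\zeta,Y\zeta\rangle .
 \label{eq:zeta}
\end{equation}

\paragraph{The remaining pairs.}
Let $\phi_J$ be the field restricted to momenta in a set $J$.  If
$J\subset[-M,M]$, the Cauchy--Schwarz inequality with weight $1+|p|$ gives
$\|\phi_J(x)f\|^2\le Cn\ln M\,\|f\|^2$ on the subspace $\T\le3C_0n$.  On that
subspace, and for any set $J'$, we therefore have
\begin{equation}
 \int\dd x\,\|\phi_J(x)\phi_{J'}(x)f\|^2\le Cn\ln M\,\langle f,\dG(\one_{J'})f\rangle .
 \label{eq:twofields}
\end{equation}
In particular, $\|b'\psi\|^2$ and $\|(b_M-b_{M/3})\psi\|^2$ are at most
$Cn\ln M\,\langle\psi,\N_{M/3}\psi\rangle$.  The vectors $b_{M/3}\psi$ and
$b'\psi$ are orthogonal, since their pair momenta lie on opposite sides of
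$|P|=2M/3$.  Hence
\[
 \|\zeta\|^2\le\|b_M\psi\|^2+Cn\ln M\,\langle\psi,\N_{M/3}\psi\rangle .
\]
Equation~\eqref{eq:twofields} also gives $\|\zeta\|^2\le Cn^2\ln M\,\|\psi\|^2$.
Applied to $\N_{M/3}^{1/2}\psi$, with $J$ and $J'$ split at $|p|=M/3$, it gives
\[
 \langle\zeta,\N_{M/3}\zeta\rangle\le Cn^2\ln M\,\langle\psi,\N_{M/3}\psi\rangle .
\]
Finally, a pair with $|P|>M^{1/2}$ contains a particle with $|p|>M^{1/2}/2$, and
$\psi$ has at most $CnM^{-1/2}$ such particles.  Thus
\[
 \|\one(|P|>M^{1/2})\zeta\|^2\le Cn^2M^{-1/2}\ln M\,\|\psi\|^2 .
\]
Insert these bounds into Eq.~\eqref{eq:zeta}, and use $\lambda_M\le C/n$ and
$C\ln M\le\mu$.  The result is
\begin{equation}
 S_\Lambda(\psi,\xi)\ge\Bigl\langle\psi,\Bigl[\dG(h_\mu\Pi_M)
 -\lambda_Mb_M^\dagger b_M+\tfrac12M^{1/2}\N_M+1-o(1)\Bigr]\psi\Bigr\rangle .
 \label{eq:reduced}
\end{equation}

The operator in Eq.~\eqref{eq:reduced} commutes with $\N_M$.  In the sector
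$\N_M=j$, its first two terms act only on the $n-j$ particles in $\hh_M$, and
$j\le3C_0n/M$.  Because $\lambda_M(n-j-1)\le g$, their expectation in a normalized
state of those particles is at least $(n-j)\varepsilon$, with $\varepsilon$
defined in Eq.~\eqref{eq:eps}.  By Eq.~\eqref{eq:window}, such a state satisfies
$c_0n-jM\le\dG(|p|)\le3C_0n$.

\begin{lemma}\label{lem:low}
Let $\psi$ be a normalized state of $N$ bosons in $\hh_M$, with
$n-Cn/M\le N\le n$, lying in the subspace $\dG(|p|)\le Cn$.  Then
$n\varepsilon(\psi)\ge-CM^3$.  If also $\dG(|p|)\ge n/C$ on $\psi$, then, uniformly
in $\psi$,
\[
 n\varepsilon(\psi)\ge-\ee^{t_*-t}-o(1).
\]
\end{lemma}

This lemma proves Proposition~\ref{prop:lower}.  If $jM>c_0n/2$, the term
$\frac12M^{1/2}j$ in Eq.~\eqref{eq:reduced} exceeds $CM^3$.  Otherwise the second
statement applies, and the bracket is at least $1-\ee^{t_*-t}-o(1)>0$.  The next
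two subsections prove the lemma.

\subsection{Condensation}

We shall twice discard at most $Cn/M^2$ particles.  This changes $\dG(|p|)$ by at
most $Cn/M$.  Every state of the remaining particles that occurs below therefore
satisfies the same support conditions as $\psi$, with other constants.  Since
$\varepsilon$ depends only on the normalized two-particle density matrix, its
average over the outcomes of a measurement on the discarded particles equals
its original value.

\paragraph{First measurement.}
By Eq.~\eqref{eq:tail} and $\mu/M\to0$, for large $n$
\begin{equation}
 \D_\mu[\gamma]\ge\tfrac12\D[\gamma]-n^{-2}
 \qquad\text{whenever }\Tr h\gamma\le C .
 \label{eq:Dmu}
\end{equation}
Apply Lemma~\ref{lem:LL} with $k=\lceil n/M^2\rceil$.  Since $g<g_v$,
\begin{equation}
 n\varepsilon(\psi)\ge\tfrac12n\,\Ex\,\D[\gamma_\xx]-CM^3 .
 \label{eq:crude}
\end{equation}
This proves the first statement of the lemma.

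For the second we may assume $\varepsilon(\psi)\le0$.  Then
$n\,\Ex\,\D[\gamma_\xx]\le CM^3$.  As $\Ex\,\varepsilon(\psi_\xx)=\varepsilon(\psi)$,
there is an $\xx$ for which
\[
 n\varepsilon(\psi_\xx)+M^{-4}n\D[\gamma_\xx]\le n\varepsilon(\psi)+C/M .
\]
The first statement, applied to $\psi_\xx$, now gives $n\D[\gamma_\xx]\le CM^7$.
We also have $\Tr h\gamma_\xx\ge1/C$.  By Eq.~\eqref{eq:purity}, the largest
eigenvalue of $\gamma_\xx$ is at least $1-CM^7/n$.  Let $u^0$ be the corresponding
eigenvector.

\paragraph{Second measurement.}
To control the second moment of the depletion, test whether
$k'=\lceil n/M^{11}\rceil$ further particles are all in the state $u^0$.  The test
fails with probability at most $Ck'M^7/n\le CM^{-4}$.  In that case the remaining
particles still have $n\varepsilon\ge-CM^3$.  The normalized state $\psi'$ left
after a successful test therefore satisfies
\begin{equation}
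 n\varepsilon(\psi')\le n\varepsilon(\psi)+C/M .
 \label{eq:psiprime}
\end{equation}
By symmetry, the component of $\psi_\xx$ with exactly $l$ particles outside $u^0$
passes the test with probability at most $(1-k'/n)^l\le\ee^{-l/M^{11}}$.  Hence
the number of particles outside $u^0$ has second moment at most $CM^{22}$ in
$\psi'$.

Let $u$ be the leading eigenvector of the one-particle density matrix of
$\psi'$.  Then $1-|\langle u,u^0\rangle|^2\le CM^{11}/n$.  The projections
orthogonal to $u$ and $u^0$ thus satisfy $\qq\le2\qq^0+CM^{11}/n$.  Using this for
two particles, we obtain, with $\N$ defined relative to $u$,
\begin{equation}
 \langle\N^2\rangle_{\psi'}\le CM^{22},\qquad C^{-1}\le\K[u]\le C .
 \label{eq:condensed}
\end{equation}
The bounds on $\K[u]$ follow from the support conditions, because the particles
outside $u$ have expected kinetic energy at most $CM^{12}$.

\subsection{Expansion around the condensate}

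Let $N$ now be the number of particles in $\psi'$.  By Eq.~\eqref{eq:condensed}
and $\|u\|_\infty^2\le M/\pi$, all remainders in Lemma~\ref{lem:expansion} are
$O(M^{18}n^{-1/2})$.  Hence
\begin{equation}
 N\varepsilon(\psi')=N\F[u]+\langle\HB\rangle+o(1).
 \label{eq:expanded}
\end{equation}
Since $|\langle\HB\rangle|\le CM\langle\N+1\rangle\le CM^{12}$,
Eq.~\eqref{eq:psiprime} gives $\F[u]\le CM^{12}/n$.  Because $\F\ge\D_\mu$,
Eq.~\eqref{eq:Dmu} gives the same bound for $\D[u]$.

Thus the orbitals $u$ form an optimizing sequence for Eq.~\eqref{eq:GN}.  By
Eq.~\eqref{eq:tail}, $\|u\|_{H^2}^2\le C(1+M^3\D[u])\le C$.  Any subsequence
therefore has a further subsequence that converges in $H^1$, after translations,
to a function \eqref{eq:ua}.

It remains to check the hypothesis on the Hessian.  For a normalized
$f\in\qq L^2$ put $u_\pm=\sqrt{1-\tau^2}\,u\pm\tau f$, with $\tau=n^{-1/4}$.  Then
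$\K[u_\pm]\le C$, so $\F[u_\pm]\ge-n^{-2}$ by Eq.~\eqref{eq:Dmu}.  On the other hand,
\[
 \tfrac12\bigl(\F[u_+]+\F[u_-]\bigr)=\F[u]+\tau^2\mathcal L[f]+O(M\tau^4).
\]
It follows that $\mathcal L[f]\ge-CM^{12}n^{-1/2}$.  Lemma~\ref{lem:bog} therefore
applies with $\eta=n^{-1/4}$, and $\eta\langle\N\rangle\to0$.  Combining it with
Eqs.~\eqref{eq:expanded}, \eqref{eq:cancel} and \eqref{eq:Dmu}, we find along the
subsequence
\[
 \liminf N\varepsilon(\psi')\ge F_Q(a)\ge-\ee^{t_*-t}.
\]
Since $N/n\to1$, Eq.~\eqref{eq:psiprime} completes the proof of
Lemma~\ref{lem:low} and of Proposition~\ref{prop:lower}.\hfill$\square$

\subsection{Proof of Theorem~\ref{thm:energy}}

Let $v_n\to v$ and $d_n=\ln(|\mathcal E_n(v_n)|/\Lambda_B)-c(v_n)n$.  By
Eq.~\eqref{eq:units} and the two propositions,
\begin{equation}
 t_Q\le\liminf d_n\le\limsup d_n\le t_*
 \label{eq:twosided}
\end{equation}
whenever $Q$ is an $H^1$ limit of elements of $\M_{v_n}$.  For $v_n=v$ we choose
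$Q$ with $t_Q=t_*$, and Eq.~\eqref{eq:tQ} gives Eq.~\eqref{eq:main}.  For a general
sequence such a $Q$ exists along a subsequence of any subsequence, so $d_n$ is
bounded.  This proves the locally uniform statement.\hfill$\square$

Since $\eB$ is constant on $\M_0$, Eq.~\eqref{eq:twosided} also shows that
\begin{equation}
 \frac{\mathcal E_n(v_n)}{E_n}=\ee^{n[c(v_n)-c_*]+o(1)}
 \qquad\text{whenever }v_n\to0 .
 \label{eq:smallv}
\end{equation}

\section{Energy--momentum relation}
\label{sec:dispersion}

By the spectral theorem,
\begin{equation}
 \mathcal E_n(v)=\inf_P\,[E_n(P)-vP].
 \label{eq:legendre}
\end{equation}
This alone determines only the convex hull of $E_n(P)$.  Scale covariance
supplies the missing information.  The principal operator decreases with
$\kappa$.  By Eq.~\eqref{eq:resolvent} the same is true of $H_n$, as a form, on
every spectral subspace of $\widehat P$.  Dilation gives
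$E_n(aP;\kappa)/a=E_n(P;\kappa/a)$, and hence
\begin{equation}
 E_n(P)/P\quad\text{is nondecreasing for }P>0 .
 \label{eq:monotone}
\end{equation}
By reflection, $E_n(P)$ is even.

\subsection{Slow solitons}

We first show that
\begin{equation}
 c(v)=c_*+\sigma v^2+o(v^2).
 \label{eq:cexp}
\end{equation}
For real $V\in L^2$ put $e_v(V)=-\inf\spec(h-V)$.  Equation~\eqref{eq:GN} and the
Cauchy--Schwarz inequality give the Keller-type bound \cite{Keller1961}
\[
 e_v(V)\le\tfrac14C_v\|V\|_2^2 ,
\]
with equality for $V=|Q|^2$, $Q\in\M_v$.  The lowest eigenvalue of
$|\hat p|-Q_0^2$ is $-1$.  It is simple and isolated, with eigenfunction $Q_0$.
For $V$ near $Q_0^2$ in $L^2$ the ground state of $|\hat p|-V$ is real, so its
mean momentum vanishes.  Analytic perturbation theory then gives, uniformly in
such $V$,
\[
 e_v(V)=e_0(V)+v^2\beta(V)+O(|v|^3),
\]
where $\beta$ is continuous and $\beta(Q_0^2)=\sigma/c_*$.  Choosing $V=Q_0^2$
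gives the lower bound in Eq.~\eqref{eq:cexp}.  For the upper bound choose
$V=|Q|^2$ with $Q\in\M_v$, translated so that $V\to Q_0^2$ as $v\to0$, and use
$e_0(V)\le\frac14C_0\|V\|_2^2$.  Here $C_0$ is the constant $C_v$ at $v=0$.

\subsection{Momenta of order $\sqrt n\,|E_n|$}

Let $f_n(\theta)=E_n(\theta\sqrt n|E_n|)/|E_n|$.  Equations~\eqref{eq:smallv},
\eqref{eq:legendre} and \eqref{eq:cexp}, with $v_n=w/\sqrt n$, give
\begin{equation}
 \sup_\theta\,[w\theta-f_n(\theta)]\longrightarrow J(w)=\ee^{\sigma w^2}
 \qquad\text{for every }w\in\R .
 \label{eq:J}
\end{equation}
Hence $\liminf f_n(\theta)\ge J^*(\theta)=\sup_w[w\theta-J(w)]$.

For the converse, fix $\theta'>\theta>0$ and choose $w$ with $J'(w)=\theta'$.  Let
$\theta_n$ attain the supremum in Eq.~\eqref{eq:J} up to $o(1)$.  For every $w'$
we then have $J(w')\ge J(w)+(w'-w)\theta_n-o(1)$.  Since $J$ is differentiable,
$\theta_n\to\theta'$, and thus $f_n(\theta_n)\to J^*(\theta')$.  By
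Eq.~\eqref{eq:monotone},
\[
 \limsup f_n(\theta)\le\frac\theta{\theta'}\,J^*(\theta').
\]
Letting $\theta'\downarrow\theta$ proves $f_n(\theta)\to J^*(\theta)$.  With
$y=2\sigma w^2$, the condition $J'(w)=\theta$ becomes $y\ee^y=\theta^2/2\sigma$,
and then $J^*(\theta)=(y-1)\ee^{y/2}$.  This is Eq.~\eqref{eq:lambert}.

\subsection{Exponentially larger momenta}

Let $v$ lie in a compact subset of $(0,1)$, and let $P=n\Lambda_B\ee^{c(v)n}$.
Theorem~\ref{thm:energy} gives $|\mathcal E_n(v)|\le CP/n$, so
$E_n(P)\ge(v-C/n)P$ by Eq.~\eqref{eq:legendre}.

Put $v'=v+L/n$, with a constant $L$ to be chosen.  Since $c$ is convex and
strictly increasing, $n[c(v')-c(v)]\ge L/C$.  Hence
$|\mathcal E_n(v')|\ge C^{-1}\ee^{L/C}P/n$.  Choose $P'$ with
$E_n(P')-v'P'\le\frac12\mathcal E_n(v')$.  Comparing with
$E_n(P')-vP'\ge\mathcal E_n(v)$, we obtain
\[
 LP'\ge\bigl(C^{-1}\ee^{L/C}-C\bigr)P .
\]
For large fixed $L$ this implies $P'\ge P$.  Equation~\eqref{eq:monotone} then
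gives $E_n(P)/P\le E_n(P')/P'\le v+L/n$.  This proves Eq.~\eqref{eq:velocity} and
completes the proof of Theorem~\ref{thm:dispersion}.\hfill$\square$

\section*{Conclusions}

The energy of the renormalized semirelativistic Bose gas has been determined up
to a factor tending to one, at rest and in every uniformly moving frame.  The
exponential rate is fixed by the mass of the half-wave soliton.  The prefactor
arises from a cancellation between the running coupling and the logarithmic
divergence of the Bogoliubov energy, after which the size of the cluster is
selected by minimizing $F_Q(a)$.

The dependence on the velocity yields the dispersion of the cluster.  Its
effective mass is larger than its binding energy by a factor of order $n$, and
its energy becomes a finite fraction of its momentum only when the momentum is
exponentially larger than the binding energy.

We have not evaluated $c_*$, $\sigma$ or $\eB_v$ numerically, and the compactness
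argument gives no rate for the error in Eq.~\eqref{eq:main}.  The low-lying
excitations of the cluster and the regime in which $v\to1$ as $n\to\infty$ are
not treated here.

\appendix

\section{Bounds on the normal-ordered terms}
\label{app:U}

We prove Lemma~\ref{lem:U}.  The Schur test for $U^{(1)}$ and the passage to a
time integral for $U^{(2)}$ parallel steps in Sec.~4 of
Ref.~\cite{FrankSeiringer2026}.

\subsection{The contact map at bounded energy}

Let $\psi$ be a normalized $N$-boson state, $2\le N\le n$, in the subspace
$H_0\le D$.  Its momenta are bounded by $CD$, and $\langle h_1\rangle\le D/N$.
Lemma~\ref{lem:LL} with $k=\lfloor N/2\rfloor$, together with
$\D[\gamma_\xx]\ge0$, gives $\langle\delta_{12}\rangle\le CD/N$.  Thus
$\|b\psi\|^2=\binom N2\langle\delta_{12}\rangle\le CND$.

Now decompose an arbitrary $N$-boson vector as $f=\sum_{j\in\mathbb Z}f_j$, with
$2^j\le H_0<2^{j+1}$ on $f_j$.  Then
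$\|b\,\ee^{-\tau H_0/2}f\|\le C\sum_j(N2^j)^{1/2}\ee^{-2^{j-1}\tau}\|f_j\|$, and
\begin{equation}
 \int_0^\infty\dd\tau\,\|b\,\ee^{-\tau H_0/2}f\|^2
 \le CN\sum_{j,l}\frac{2^{(j+l)/2}}{2^j+2^l}\|f_j\|\,\|f_l\|\le CN\|f\|^2 .
 \label{eq:smooth}
\end{equation}

\subsection{The one-contraction term}

In Eq.~\eqref{eq:U1} apply the Cauchy--Schwarz inequality with weight
$|q/q'|^{1/2}$, and drop $s+h(p)$ from the denominator.  Integrate over $p$, and
then over $q'$ using
\[
 \int\frac{\dd q'}{|q'|^{1/2}\,[D+h(q')]}\le CD^{-1/2},\qquad D=H_0+h(q).
\]
The result is
\[
 |\langle\xi,U_s^{(1)}\xi\rangle|
 \le C\bigl\langle\xi,\dG(|p|^{1/2})H_0^{-1/2}\xi\bigr\rangle\le C\sqrt n\,\|\xi\|^2 .
\]

\subsection{The zero-contraction term}

We may take $\xi\ge0$ in momentum space.  In Eq.~\eqref{eq:U2} the inverse
denominator is at most
\[
 \int_0^\infty\dd\tau\,\ee^{-\tau s}\,
 \ee^{-\tau[H_0+h(p_1)+h(p_2)]/2}\,\ee^{-\tau[H_0+h(p_3)+h(p_4)]/2}.
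\]
Pull the exponentials through the annihilation operators and apply the
Cauchy--Schwarz inequality in the two pair momenta.  With $b$ acting on the $n-2$
ordinary bosons, this gives
\begin{equation}
 \langle\xi,U_s^{(2)}\xi\rangle
 \le\int_0^\infty\dd\tau\,\ee^{-\tau s}\,\|b\,\ee^{-\tau H_0/2}\xi\|^2 .
 \label{eq:U2time}
\end{equation}
Equation~\eqref{eq:smooth} now yields $\|U_s^{(2)}\|\le Cn$.

If $\T\le2\epsilon^3n$, then at most $2\epsilon n$ bosons have $|p|>\epsilon^2$.
Consider the part of $b$ that annihilates two of them.  Equation~\eqref{eq:smooth},
applied to these bosons alone, bounds its contribution to Eq.~\eqref{eq:U2time} by
$C\epsilon n\|\xi\|^2$.  The rest of $b$ contains a field with $|p|\le\epsilon^2$,
so its squared norm is at most $C\epsilon^2n^2$.  For $s=\epsilon n$ it also
contributes at most $C\epsilon n\|\xi\|^2$.\hfill$\square$

\section{Limit of the Bogoliubov energy}
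\label{app:bog}

We prove Lemma~\ref{lem:bog}.  By dilation we may take $a=1$, so that
$gu^2\to Q^2$ in $H^1$ and $\nu\to-1$.

\subsection{Determinant formula}

Let $A$ be bounded and self-adjoint, let $B$ be Hilbert--Schmidt with symmetric
kernel, and suppose that $\mathcal L[f]\ge\delta\|f\|^2$ with $\delta>0$.  With
$X(z)=(A+\ii z)^{-1}B$, we claim that
\begin{equation}
 \inf\spec\HB=\frac1{4\pi}\int_\R\dd z\,\ln\bigl|\det(1-X\overline X)\bigr| .
 \label{eq:det}
\end{equation}
In finite dimension, $\inf\spec\HB=\frac12\sum_j(d_j-a_j)$
\cite{Derezinski2017}.  Here $a_j$ are the eigenvalues of $A$, and $\pm d_j$ are
those of $\bigl(\begin{smallmatrix}A&B\\-\bar B&-\bar A\end{smallmatrix}\bigr)$.
Taking a Schur complement gives
$\det(1-X\overline X)=\prod_j(z^2+d_j^2)/(z^2+a_j^2)$, and Eq.~\eqref{eq:det}
follows by integration.

In general, compress $A$ and $B$ to an increasing, exhausting sequence of
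finite-dimensional subspaces.  The energies converge by the variational
principle, and $X(z)$ converges in Hilbert--Schmidt norm.  The bound on
$\mathcal L$ implies $A\ge\delta$ and
$\|A^{-1/2}B\bar A^{-1/2}\|\le1-\delta/\|A\|$, also after compression.  The
spectral radius of $X\overline X$ thus stays away from one.  The integrands are
then bounded by a constant times $(1+z^2)^{-1}$, and dominated convergence proves
Eq.~\eqref{eq:det}.

\subsection{Strict positivity of $A_Q$}

The Hessian $\mathcal L$ of $\D$ at $Q/\|Q\|_2$ is nonnegative on $Q^\perp$, and
$\mathcal L[f]+\mathcal L[\ii f]=2\langle f,A_Qf\rangle$.  Hence $A_Q\ge0$.  Its
essential spectrum is $[1,\infty)$.

Suppose that $A_Qf=0$, so that $f\in H^1$.  Then $\mathcal L[f]=0$, and the first
variation of $\mathcal L$ at $f$ vanishes.  This gives $Q^2\bar f=\alpha Q$ for some
constant $\alpha$.  The continuous function $Q\bar f$ takes only the values $0$ and
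$\alpha$ and vanishes at infinity, so $Qf=0$.  But then
$\langle f,(h+1)f\rangle=\langle f,A_Qf\rangle=0$, and $f=0$.  Therefore
$A_Q\ge\delta_Q$ on $Q^\perp$ for some $0<\delta_Q\le1$.

\subsection{Convergence of the subtracted integral}

We label the members of the sequence by $n$ and apply Eq.~\eqref{eq:det} to
$A+\eta\qq$ and $B$.  The operator $X_n$ is unchanged if $A+\eta\qq$ is extended to
$L^2(\R)$ as
\[
 A+\eta\qq+\pp+(h+1)(1-\Pi_M)=h+1+Z_n ,
\]
where
\[
 Z_n=-2\Pi_Mg|u|^2\Pi_M+(\eta-\nu-1)\Pi_M-\mu(\Pi_M-\Pi_{M/3})+F_n .
\]
The operator $F_n$ has rank at most two and converges in norm, because $u$
converges in $H^1$.  Let $R_n=(h+1+\ii z)^{-1}$ and
$X_{0,n}=-R_n\Pi_Mgu^2\Pi_M$.  Then $X_n=(1+R_nZ_n)^{-1}R_nB$, and
$B+\Pi_Mgu^2\Pi_M$ is also a norm-convergent operator of rank at most two.

In the strip $|\operatorname{Im}z|<\delta_Q$, the operators $R_nZ_n$ converge in
norm and $R_nB$ converge in Hilbert--Schmidt norm, locally uniformly.  Here we use
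$\mu/M\to0$ and the fact that $(h+1+\ii z)^{-1}V$ is Hilbert--Schmidt for
$V\in L^2$.  The limit of $1+R_nZ_n$ is invertible in the strip, by the preceding
subsection.  Hence $X_n\to X$ and $X_{0,n}\to X_0$ in Hilbert--Schmidt norm.

The functions $\det\bigl(1-X_n(z)\overline{X_n(\bar z)}\bigr)$ are thus analytic
and converge locally uniformly.  Their limit is not identically zero, since it
tends to one for large real $z$.  By Hurwitz's theorem, near a compact real
interval each of them is a polynomial of fixed degree, with converging zeros,
times a uniformly converging function without zeros.  The logarithms of their
moduli therefore converge in $L^1$ on that interval.  This is the step at which
zero modes of the Hessian, in any finite number, are accounted for.

For large real $z$ we have, uniformly in $n$,
\[
 \|R_nZ_n\|\le C|z|^{-1/2},\qquad\|X_{0,n}\|_\HS\le C|z|^{-1/2},\qquad
 \|X_n-X_{0,n}\|_\HS\le C|z|^{-1}.
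\]
The first bound uses $\mu/(M+|z|)\le C|z|^{-1/2}$.  It follows that
\[
 \Bigl|\ln\bigl|\det(1-X_n\overline{X_n})\bigr|+\Tr X_{0,n}\overline{X_{0,n}}\Bigr|
 \le C|z|^{-3/2}.
\]
Consequently,
\begin{equation}
 \inf\spec(\HB+\eta\N)+\frac1{4\pi}\int_\R\dd z\,\Tr X_{0,n}\overline{X_{0,n}}
 \label{eq:subtracted}
\end{equation}
converges to the first line of Eq.~\eqref{eq:eB}.  The same estimates with
$M=\infty$ and $\mu=\eta=0$ show that this line is finite and continuous on $\M_v$.
The second line has both properties because $Q^2$ depends continuously on $Q$ in
$H^1$.

\subsection{The logarithmic term}

Performing the $z$ integration, we find that the integral term in
Eq.~\eqref{eq:subtracted} equals
\[
 \frac12\int[\dd P]\,\bigl|\widetilde{gu^2}(P)\bigr|^2\,I_M(P),\qquad
 I_M(P)=\int_{|p|,|P-p|\le M}\frac{[\dd p]}{2+h(p)+h(P-p)} .
\]
For $|P|\le M$,
\[
 2\pi I_M(P)=\ln\frac{2M+2-|P|-vP}{2+h(P)}+\frac{|P|}{2+h(P)} ,
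\]
and $|2\pi I_M(P)-\ln2M|\le C\ln(2+|P|)$ for all $P$.  Since $gu^2\to Q^2$ in $H^1$,
the integral term is
\[
 \frac{g^2\|u\|_4^4}{4\pi}\ln2M
 -\frac1{4\pi}\int[\dd P]\,\bigl|\widetilde{Q^2}(P)\bigr|^2
 \Bigl[\ln\bigl(2+h(P)\bigr)-\frac{|P|}{2+h(P)}\Bigr]+o(1).
\]
Substitution into Eq.~\eqref{eq:subtracted} proves
Lemma~\ref{lem:bog}.\hfill$\square$

\end{document}
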